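\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Eb}{\bar E}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ev}{\mathcal{E}}

\title{Sharp Dimension Thresholds for Posterior Normality\\ in Curved Exponential Families}
\author{Claude}
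\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give upper and lower bounds, matching up to an explicit remainder, for the total variation distance between the posterior and its normal approximation in a curved exponential family. The bounds involve the dimension $p$ of the parameter but not the dimension $d$ of the ambient family. Under bounded fourth moments, the Bernstein--von Mises theorem holds when $p^2/n\to0$, and we find a necessary and sufficient condition for it when $p^{3/2}/n\to0$. In a full exponential family the posterior is asymptotically normal, after an explicit recentering, as soon as $d^{3/2}/n\to0$. In a logconcave family the distance is at most $C\sqrt{d/n}$, without recentering. For these two classes the best previous condition was $d^2/n\to0$. All of the exponents are optimal. We apply the results to regression with random regressors, seemingly unrelated regressions and the multinomial model.
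\end{abstract}

\section{Introduction}

The aim of this paper is to find out how fast the dimension may grow in the Bernstein--von Mises theorem for curved exponential families. In such a family the natural parameter $\theta\in\RR^d$ is a known function of a parameter $\eta\in\RR^p$, where $p\le d$. Exclusion restrictions in systems of regressions are a standard example. The number $d$ can be much larger than $p$, and it depends on how the model is embedded in a full family. One would therefore like conditions that do not involve it.

The theory under increasing dimension starts with \citet{Portnoy} for maximum likelihood and \citet{Ghosal} for the posterior, both in full families. \citet{BC} sharpened Ghosal's theorem and extended it to curved families. When standardized moments are of order one, their main results require $d^3/n\to0$, in the curved case as well. \citet{Spokoiny} treated general smooth models with $p^3/n$ small.

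Building on \citet{KGB}, \citet{KatBvM} reached the condition $d^2/n\to0$ for generalized linear models, and in particular for logconcave exponential families. \citet{KatSkew} identified the cubic leading term of the error of the Laplace approximation, with a remainder of order $d^2/n$, and showed that $d^2/n\to0$ is needed for general posteriors. \citet{KK} go beyond this threshold with approximations that are not Gaussian. To our knowledge, normality under $d=o(n)$ was available only in special models, such as Gaussian regression, where the log-likelihood is exactly quadratic \citep{Bontemps}.

Our main result, Theorem \ref{thm:main}, is a two-sided bound for the expected total variation error in a curved family. Three quantities evaluated at the true parameter determine the error, up to a remainder: the skewness of the score, the second derivative of the map $\eta\mapsto\theta(\eta)$, and a bias vector. When standardized fourth moments are bounded, the consequences are as follows.
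\begin{itemize}
\item[(a)] In a curved family, $p^2/n\to0$ is sufficient, whatever $d$ is. When $p^{3/2}/n\to0$, the theorem holds if and only if the three quantities are $o(\sqrt n)$ (Corollary \ref{cor:curved}).
\item[(b)] In a full family, the threshold $d^2/n\to0$ concerns only the center of the posterior. Its shape is normal as soon as $d^{3/2}/n\to0$, and the center can be corrected by a shift or by the choice of prior (Corollary \ref{cor:flat}).
\item[(c)] In a logconcave family with a flat prior, the error is at most $C\sqrt{d/n}$ for an absolute constant $C$, with no further hypothesis (Theorem \ref{thm:lc}).
\end{itemize}
Examples show that none of these exponents can be improved. The criterion in (a) cannot be extended to all $p=o(n)$: Proposition \ref{prop:range} shows that the three quantities no longer decide the question once $p$ is of order $n^{2/3}$. In that range Theorem \ref{thm:main} still applies, but its remainder has to be checked in the model at hand.

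As in \citet{KGB} and \citet{KatBvM}, we use a local logarithmic Sobolev inequality to reduce the upper bound to an estimate for the gradient of the log-posterior. Those papers bound this gradient pointwise, which gives $d/\sqrt n$. We bound it in mean square, jointly over the data and the approximating Gaussian, by Hilbert--Schmidt norms and traces of third derivatives (Lemma \ref{lem:point}). Part (c) also uses the recent inequality of \citet{Letwin} for quadratic forms of logconcave vectors.

Section \ref{sec:flat} sets up the notation and states the results for full families. Section \ref{sec:curved} contains the main theorem, and Section \ref{sec:app} the applications. All proofs are in the appendices.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm. For a multilinear map $A$ with values in a Euclidean space, $\|A\|$ is the operator norm and $\hs A^2=\sum|A[e_{j_1},\dots,e_{j_k}]|^2$. If $A$ is bilinear, $\tr A=\sum_jA[e_j,e_j]$. A trilinear form $S$ is identified with the bilinear map $(x,y)\mapsto S[x,y,\cdot]$, so that $\tr S$ is a vector. For bilinear maps on $\RR^p$, both $\hs A$ and $|\tr A|$ are at most $p\|A\|$. For a vector $y$, $\ip yA$ is the scalar form obtained by pairing the values of $A$ with $y$. Averages are abbreviated as $\Eb g(Y)=n^{-1}\sum_iEg(Y_i)$. The letter $C$ denotes constants that depend only on the number $L$ in the assumptions. Finally,
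\[
\D\asymp x\pm y\qquad\text{means}\qquad C^{-1}\min\{1,x\}-Cy\ \le\ \D\ \le\ C(x+y).
\]

\section{Full Exponential Families}\label{sec:flat}

Let $X_1,\dots,X_n$ be independent vectors in $\RR^d$, where $X_i$ has density $\exp\{\ip x\theta-\psi_i(\theta)\}$ with respect to a measure $\nu_i$. Letting $\nu_i$ depend on $i$ covers regressions with fixed design. Put $\psi=n^{-1}\sum_i\psi_i$ and let $\Theta$ be the interior of $\{\psi<\infty\}$. The true value is $\theta_0\in\Theta$, and $F=\nabla^2\psi(\theta_0)$ is positive definite. With $J=F^{1/2}$, define
\[
Y_i=J^{-1}(X_i-EX_i),\qquad \Delta_n=\frac1{\sqrt n}\sum_{i=1}^nY_i,\qquad \kappa(t)=\frac1n\sum_{i=1}^n\log Ee^{\ip t{Y_i}} .
\]
We write $E_t$ for expectation under $\theta=\theta_0+J^{-1}t$, and $V_i=Y_i-E_tY_i$.

In this section $p=d$, $h=J(\theta-\theta_0)$ and $s=\Delta_n$. Let $\pi$ be the prior density of $h$, possibly improper, and let $\pi_n^*$ be the posterior law of the local parameter $w=\sqrt n\,h$. Let $\hat w$ be the maximum likelihood estimator of $w$. For a deterministic shift $c\in\RR^p$, put
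\[
\D_n(c)=E\,\TV\big(\pi_n^*,N(s+c,I_p)\big),\qquad \hat\D_n=E\,\TV\big(\pi_n^*,N(\hat w,I_p)\big).
\]
The distance is set to one if the posterior is improper or, in $\hat\D_n$, if there is no unique maximizer. The conclusion of \citet{BC} is equivalent to $\D_n(0)\to0$, while \citet{KatBvM} centers at $\hat w$.

Fix $L\ge1$ and $q\ge p$. The usual choice is $q=p+\log n$. Put $r=K\sqrt{q/n}$, where the constant $K$ depends only on $L$ and is chosen in Lemma \ref{lem:event}.

\medskip\noindent\textbf{Assumption M.} For $|t|\le2r$ we have $\theta_0+J^{-1}t\in\Theta$, and $\Eb_t\ip vV^4\le B^2$ for all unit vectors $v\in\RR^d$.

\medskip\noindent\textbf{Assumption P.} For all $h$, $\log\{\pi(h)/\pi(0)\}\le L(q+\sqrt{nq}\,|h|)$. For some vector $a$ with $|a|\le\sqrt{nq}$, the function $\log\pi(h)-\ip ah$ is $\Lambda$-Lipschitz on $\{|h|\le r\}$.

\medskip
The number $B^2\ge1$ plays the role of $B_{2n}$ in \citet{BC}, and it may grow with $n$. The flat prior satisfies Assumption P with $a=0$ and $\Lambda=0$. We set
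\[
\delta=B\sqrt{q/n},\qquad T=\Eb\,Y^{\otimes3}.
\]
For i.i.d.\ data, $\hs T^2$ is the multivariate skewness of \citet{Mardia}, and $\tr T=E|Y|^2Y$.

\begin{theorem}\label{thm:flat}
Suppose that Assumptions M and P hold, and put $c_*=(a-\tr T)/\sqrt n$. Then, for $|c|\le\sqrt q$,
\begin{equation}\label{eq:flat}
\D_n(c)\asymp\Big(\frac{\hs T}{\sqrt n}+|c-c_*|\Big)\pm\Big(\frac{B^2q^{3/2}}n+\frac\Lambda{\sqrt n}+\delta|c|+e^{-q}\Big),
\end{equation}
and $\hat\D_n$ obeys the upper bound with $c=-\tr T/(2\sqrt n)$. Moreover,
\begin{equation}\label{eq:skew}
\hs T^2\le B^2d^{3/2},\qquad |\tr T|\le Bd .
\end{equation}
\end{theorem}

The two bounds in \eqref{eq:skew} have different orders. The smaller one governs the shape of the posterior, and the larger one affects only its center.

\begin{corollary}\label{cor:flat}
Let Assumption M hold with $q=d+\log n$, and suppose that $B^2q^{3/2}/n\to0$. Let the prior satisfy the first condition of Assumption P and be proportional to $(\det\nabla^2\psi)^\alpha$ on $\{|h|\le r\}$.
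\begin{itemize}
\item[(i)] If $\alpha=0$, then $\D_n(-\tr T/\sqrt n)\to0$. Also, $\D_n(0)\to0$ if and only if $|\tr T|^2=o(n)$.
\item[(ii)] If $\alpha=1/2$ (the Jeffreys prior), then $\hat\D_n\to0$.
\item[(iii)] If $\alpha=1$, then $\D_n(0)\to0$.
\end{itemize}
\end{corollary}

In fixed dimension, the effect of these priors on the bias of the posterior mean is known; see \citet{Hartigan} and \citet{GhoshLiu}. The exponent $3/2$ also appears in Portnoy's result for the likelihood ratio statistic.

\begin{remark}
Both bounds in \eqref{eq:skew} are of the right order when $B$ is bounded. For the first, see Section \ref{sec:sur}. For the second, take $Y=(\epsilon,\sqrt{1+\epsilon/2}\,Z)$, where $\epsilon$ is a random sign independent of $Z\sim N(0,I_{d-1})$. Under $E_t$ with $|t|\le1$, and given $\epsilon$, each $\ip vV$ is Gaussian with bounded mean and variance. Hence $B=O(1)$, while $|\tr T|=(d-1)/2$. So the flat prior without recentering does need $d^2/n\to0$.
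\end{remark}

To go further we control all quadratic forms of the data, and not only those of rank one. The next condition is a local version of the second order correlation condition of \citet{BCG}.

\medskip\noindent\textbf{Assumption Q.} The data are i.i.d., and $\Var_t\ip{MV}V\le B^2\hs M^2$ for $|t|\le2r$ and all symmetric matrices $M$.

\begin{theorem}\label{thm:Q}
Under Assumptions M, P and Q, Theorem \ref{thm:flat} holds with $B^2q/n$ in place of $B^2q^{3/2}/n$. Moreover, $\hs T\le B\sqrt d$ and $|\tr T|\le B\sqrt d$.
\end{theorem}

\begin{theorem}\label{thm:lc}
Let the data be i.i.d.\ with a logconcave Lebesgue density, and let the prior be flat on $\Theta$. Then, with absolute constants, for all $n$, $d$ and $\theta_0\in\Theta$,
\[
\max\{\D_n(0),\hat\D_n\}\le C\sqrt{\frac dn},\qquad \D_n(0)\asymp\frac{\hs T+|\tr T|}{\sqrt n}\pm\frac{d+\log n}n .
\]
If the coordinates of $X_i$ are independent exponential variables, then $\D_n(0)\ge C^{-1}\min\{1,\sqrt{d/n}\}$ for all $d$ and all $n\ge C$.
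\end{theorem}

Thus $d=o(n)$ is the exact condition for the logconcave class. For this class \citet{BC} need $d^3=o(n)$, and \citet{KatBvM} needs $d^2=o(n)$. By Theorem \ref{thm:Q}, a prior satisfying Assumption P with $a=0$ only adds $C\Lambda/\sqrt n$ to the bound.

\section{Curved Exponential Families}\label{sec:curved}

Now let $\theta=\theta(\eta)\in\Theta$, where $\eta$ ranges over a Borel set $\Psi\subset\RR^p$, the map is measurable, and $\theta_0=\theta(\eta_0)$. Let $G$ be the derivative of the map at $\eta_0$, and assume that $G^\top FG$ is positive definite. We use the standardized parameter $h=(G^\top FG)^{1/2}(\eta-\eta_0)$, with range $\mathcal H$, and we put
\[
m(h)=J\{\theta(\eta)-\theta_0\},\qquad U=\nabla m(0),\qquad s=U^\top\Delta_n,\qquad \Phi(h)=\kappa(m(h)).
\]
Then $U^\top U=I_p$, $s$ is the standardized score, and $\Phi$ is the average Kullback--Leibler divergence from the true law. The objects $w$, $\pi_n^*$, $\D_n(c)$, $\hat\D_n$, $q\ge p$, $r$, $\delta$ and Assumptions M and P are defined as before.

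\medskip\noindent\textbf{Assumption A.} The ball $\{|h|\le r\}$ lies in $\mathcal H$. On it, $m$ is of class $C^4$ and $\|\nabla^km\|\le B^{k-1}$ for $k=2,3,4$.

\medskip\noindent\textbf{Assumption B.} For all $h\in\mathcal H$, $|m(h)|\ge|h|/L$. For every $\epsilon\in(0,1]$, the set $\{m(h)/|m(h)|:h\in\mathcal H,\ |h|\ge n^{-1/2}\}$ can be covered by at most $(3/\epsilon)^{Lq}$ balls of radius $\epsilon$.

\begin{remark}\label{rem:cover}
The covering condition holds automatically if $d\le Lq$. After enlarging $L$, it also holds for any $d$ if $m$ is $L$-Lipschitz, $\mathcal H$ has diameter at most $Le^n$, and $q\ge p+\log n$. Indeed, $\mathcal H\cap\{|h|\ge n^{-1/2}\}$ meets at most $Cn$ dyadic shells $\rho\le|h|\le2\rho$, and on each of them $m/|m|$ is $2L^2/\rho$-Lipschitz.
\end{remark}

The error is described by the following quantities at the true value:
\begin{gather*}
T=\Eb\,(U^\top Y)^{\otimes3},\qquad H=\nabla^2m(0),\qquad \tau=\sum_{j=1}^p\ip{Ue_j}{H[e_j,\cdot]},\\
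\varrho=\hs T+\hs H,\qquad b=-(\tr T+\tau+U^\top\tr H),\qquad c_*=\frac{a+b}{\sqrt n}.
\end{gather*}
The component of $H$ orthogonal to the range of $U$ is the statistical curvature of \citet{Efron}. The other component reflects the parametrization. With $S=\nabla^3\Phi(0)$, the remainder involves
\[
\omega=\sup_{|h|\le r}\Big\{\hs{\nabla^3\Phi(h)-S}+|\tr(\nabla^3\Phi(h)-S)|\Big\},\qquad
\chi=E\sup_{|h|\le r}\|\ip{\Delta_n}{\nabla^3m(h)}\|,
\]
through
\[
\varepsilon_n(c)=\frac{\omega+\Lambda}{\sqrt n}+\frac{q\chi}n+\delta^2+\delta|c|+e^{-q}.
\]

\begin{theorem}\label{thm:main}
Suppose that Assumptions M, P, A and B hold. Then, for every $d$ and every $|c|\le\sqrt q$,
\begin{equation}\label{eq:main}
\D_n(c)\asymp\Big(\frac\varrho{\sqrt n}+|c-c_*|\Big)\pm\varepsilon_n(c),
\end{equation}
and $\hat\D_n$ obeys the upper bound with $c=\hat c:=-(\tr T+U^\top\tr H)/(2\sqrt n)$. Moreover, there is $\delta_0>0$, depending only on $L$, such that for $\delta\le\delta_0$
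\begin{equation}\label{eq:crude}
\varrho+|b|\le5Bp,\qquad \frac\omega{\sqrt n}+\frac{q\chi}n+\delta^2\le\frac{CB^2q^{3/2}}n .
\end{equation}
\end{theorem}

Since $\varepsilon_n(c)\ge\delta^2$, the bounds on $\D_n$ and $\hat\D_n$ are trivial when $\delta>\delta_0$. In the proofs and examples we may therefore assume that $\delta$ is small.

\begin{corollary}\label{cor:curved}
Let Assumptions M, P, A and B hold with $L$ fixed, $q\to\infty$ and $\Lambda=o(\sqrt n)$.
\begin{itemize}
\item[(i)] If $B^2q^2/n\to0$ and $|a|=o(\sqrt n)$, then $\D_n(0)\to0$.
\item[(ii)] If $B^2q^{3/2}/n\to0$, then $\D_n(0)\to0$ if and only if $\hs T^2+\hs H^2+|a+b|^2=o(n)$.
\end{itemize}
\end{corollary}

For comparison, the main theorem of \citet{BC} requires both $B_{2n}d^2/n\to0$ and $B_{1n}^2d^3/n\to0$, where $B_{1n}$ bounds third moments. Part (i) replaces $d$ by $q$ in the first condition and drops the second. Section \ref{sec:reg} shows that its exponent is optimal.

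\begin{remark}
The two sets of regularity conditions are not nested. Our Assumption B is stated in the Fisher metric, and we assume smoothness, whereas \citet{BC} allow nonsmooth maps that are very close to linear. Such maps are covered by perturbation. Let $\tilde m$ satisfy Assumption B and lie within $o(\{n(d+q)\}^{-1/2})$ of $m$ on $\{|h|\le r\}$. Then the two log-likelihoods differ by $o_p(1)$ uniformly on this ball, since $E|\Delta_n|^2=d$. Outside the ball, the proof of Lemma \ref{lem:event} uses no smoothness. Hence Corollary \ref{cor:curved} also applies to $\tilde m$, with $T$, $H$ and $b$ computed from $m$.
\end{remark}

The range in part (ii) cannot be enlarged.

\begin{proposition}\label{prop:range}
Let $X_i\sim N(\theta(\eta),I_p)$, with $\eta\in\RR^p$, $\eta_0=0$ and a flat prior. If $\theta(\eta)=\eta$, then $\D_n(0)=0$. If $\theta(\eta)=(1+|\eta|^2)\eta$, then $\D_n(0)\ge C^{-1}\min\{1,p^{3/2}/n\}$. In both models $T$, $H$ and $b$ vanish, and the assumptions hold with bounded $B$ and $L$ when $r\le1$.
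\end{proposition}

\section{Applications to Econometric Models}\label{sec:app}

In this section the prior is flat and $q=p+\log n$. The calculations are in Appendix E.

\subsection{Regression with Gaussian Regressors}\label{sec:reg}

Let $y_i=\ip{z_i}\eta+u_i$, where $z_i\sim N(0,I_p)$ and $u_i\sim N(0,1)$ are independent. This is a curved family with $X_i=(y_iz_i,z_iz_i^\top)$, so $d$ is of order $p^2$. Here $B=O(1)$, the quantities $T,b,\omega,\chi$ vanish, and $\hs H^2=p^2+p$. Therefore
\[
\D_n(0)\asymp\frac p{\sqrt n}\pm\frac{p+\log n}n .
\]
For $p=o(n)$, the theorem holds if and only if $p^2=o(n)$. The obstruction is curvature: the observed information is too far from its expectation.

\subsection{Seemingly Unrelated Regressions}\label{sec:sur}

Let $y_i=\Pi^\top z_i+u_i\in\RR^{d_y}$, with fixed regressors $z_i\in\RR^{d_z}$ and $u_i\sim N(0,\Omega^{-1})$. The matrix $\Pi$ is restricted to a linear subspace $\mathcal L$ of dimension $k$. The parameter $\eta=(\Pi,\Omega)$ has dimension $p=k+d_y(d_y+1)/2$. After affine changes of variables, we may assume that $\Pi_0=0$, $\Omega_0=I$ and $n^{-1}\sum_iz_iz_i^\top=I$. Suppose that, in these coordinates, $\Psi$ contains a ball of fixed radius around $\eta_0$, and that $\|\Pi\|$, $\|\Omega\|$ and $\|\Omega^{-1}\|$ are bounded on $\Psi$. Put $B_z^2=1+\sup_{|v|=1}n^{-1}\sum_i\ip v{z_i}^4$. Then, with constants depending on these bounds,
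\begin{equation}\label{eq:sur}
\D_n(0)\asymp\sqrt{\frac{d_y\,p}n}\pm\frac{B_z^2(p+\log n)}n .
\end{equation}
So, when $B_z^2q=o(n)$, the theorem holds if and only if $d_yp=o(n)$. With a fixed number of equations and bounded $B_z$, this curved model allows every $p=o(n)$. Under the design condition $\max_i|z_i|^2=O(d_z)$ of \citet{BC}, it suffices that $(d_y+d_z)q=o(n)$. Their bounds for the unrestricted model require $d_z^2(d_y^2+d_yd_z)^3=o(n)$.

Without regressors, this is the full family of centered Gaussian laws, with $B=O(1)$ and $\hs T^2\ge d_y^3\ge d^{3/2}$. If $d^{3/2}/n$ tends to a small positive constant, \eqref{eq:flat} shows that $\D_n(c_*)$ stays bounded away from zero. The exponent in Corollary \ref{cor:flat} is thus optimal.

\subsection{Multinomial Model}\label{sec:multi}

Consider $d+1\ge3$ cells with probabilities $\mu_j\ge1/(C_0d)$, parametrized by the log odds. Assumptions M and Q hold with $B^2$ of order $d$, and $\hs T^2=\sum_j\mu_j^{-1}-3d-1\ge d^2-d$. By Theorem \ref{thm:Q}, with constants depending on $C_0$,
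\[
\D_n(0)\asymp\frac d{\sqrt n}\pm\frac{d(d+\log n)}n .
\]
The condition $d^4/n\to0$ of \citet{BC} becomes $d^2/n\to0$, and the rate is exact. This conjugate model can also be studied directly; see \citet{KatSkew} for its Laplace approximation. Its role here is to show that the dependence on $B$ in Theorem \ref{thm:Q} is sharp.

\appendix

\section*{Appendix A: Technical Results}
\refstepcounter{section}

We use the setting of Section \ref{sec:curved} and assume that $Br\le1/8$. We also use two standard facts.

First, let $\mu$ have density proportional to $e^{-f}$ on a closed ball, where $\nabla^2f\succeq\lambda I$. The logarithmic Sobolev and Poincar\'e inequalities \citep{BL}, together with Pinsker's inequality, give
\begin{equation}\label{eq:lsi}
\TV(\nu,\mu)^2\le\frac1{4\lambda}E_\nu\Big|\nabla\log\frac{d\nu}{d\mu}\Big|^2,\qquad \Var_\mu Q\le\frac1\lambda E_\mu|\nabla Q|^2,
\end{equation}
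whenever $\log(d\nu/d\mu)$ and $Q$ are Lipschitz.

Second, a polynomial $P$ of degree $k$ in a standard Gaussian vector satisfies $EP^4\le9^k(EP^2)^2$, and its Hermite expansion gives $\Var P=\sum_{j=1}^k\hs{E\nabla^jP}^2/j!$ \citep{Janson}.

\begin{lemma}\label{lem:basic}
Let Assumptions M and A hold.
\begin{itemize}
\item[(i)] For $|t|\le2r$, we have $\frac12I\preceq\nabla^2\kappa(t)\preceq\frac32I$, $\|\nabla^3\kappa(t)\|\le2B$ and $\|\nabla^4\kappa(t)\|\le2B^2$.
\item[(ii)] For $|h|\le r$, we have $\|\nabla^3\Phi(h)\|\le CB$ and $\|\nabla^4\Phi(h)\|\le CB^2$. Also $\nabla\Phi(0)=0$, $\nabla^2\Phi(0)=I$,
\begin{equation}\label{eq:S}
\hs{S-T}\le3\hs H,\qquad \tr S=\tr T+2\tau+U^\top\tr H .
\end{equation}
\item[(iii)] For every linear map $A$ on $\RR^d$, $\Eb|AY|^4\le B^2\hs A^4$ and $E|A\Delta_n|^4\le4\hs A^4$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof:} (i) The derivatives of $\kappa$ are averaged cumulants. By the Cauchy--Schwarz inequality, $\|\nabla^3\kappa\|\le B\|\nabla^2\kappa\|^{1/2}$. As long as $\|\nabla^2\kappa\|\le4$ along a ray from the origin, this gives $\|\nabla^2\kappa(t)-I\|\le4Br\le1/2$. By continuity the bound holds on the whole ball. A fourth cumulant is at most twice the fourth central moment in absolute value, and the norm of a symmetric form is attained on the diagonal. This gives the last bound.

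(ii) On the ball we have $\|\nabla m\|\le2$, $|m|\le2r$ and $|\nabla\kappa(m(h))|\le3r\le1/B$. The chain rule gives the two bounds, the values at zero, and
\[
S[x,y,z]=T[x,y,z]+\ip{Ux}{H[y,z]}+\ip{Uy}{H[x,z]}+\ip{Uz}{H[x,y]},
\]
which implies \eqref{eq:S}.

(iii) For unit $v$, $E\ip v{\Delta_n}^4\le3+B^2/n\le4$. Write $|Ay|^2$ as a sum over the rows of $A$ and apply Minkowski's inequality. $\square$

\medskip
The next lemma is Dudley's chaining argument. It is what removes the ambient dimension.

\begin{lemma}\label{lem:chain}
Let $\mathcal V$ be a subset of the unit ball of $\RR^d$ that can be covered by at most $(3/\epsilon)^{L'q}$ balls of radius $\epsilon$, for every $\epsilon\in(0,1]$. Put $\xi=\sup_{v\in\mathcal V}\ip{\Delta_n}v$. Under Assumption M with $K\ge1$, there is $C'$ depending only on $L'$ such that $E\xi\le C'\sqrt q$ and $\Pr(\xi>C'\sqrt q)\le e^{-q}$.
\end{lemma}

\noindent\textbf{Proof:} By Lemma \ref{lem:basic}(i), $E\exp(\sqrt q\ip{\Delta_n}v)\le e^q$ for $|v|\le1$. Let $\mathcal V_0=\{0\}$, and let $\mathcal V_k$ be the centers of a cover at scale $2^{-k}$. Let $\xi_k$ be the positive part of the maximum of $2^k\ip{\Delta_n}{x-y}/3$ over $x\in\mathcal V_k$ and $y\in\mathcal V_{k-1}$ with $|x-y|\le3\cdot2^{-k}$. Then $\xi\le3\sum_{k\ge1}2^{-k}\xi_k$ and $Ee^{\sqrt q\,\xi_k}\le2(3\cdot2^k)^{2L'q}e^q$. H\"older's inequality gives
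\[
Ee^{\sqrt q\,\xi/3}\le\prod_{k\ge1}\big(Ee^{\sqrt q\,\xi_k}\big)^{2^{-k}}\le e^{C''q},
\]
where $C''$ depends only on $L'$. Now apply the inequalities of Jensen and Markov. $\square$

\medskip
The following lemma is the key estimate. A pointwise Taylor bound for $|g(W)|$ would be of order $p\sup\|\nabla^2g\|$. The lemma replaces this by the Hilbert--Schmidt norm and the trace of $\nabla^2g$. It combines the Efron--Stein inequality with a leave-one-out form of Stein's identity, in the spirit of the second order Poincar\'e inequalities of \citet{Chatterjee}.

\begin{lemma}\label{lem:point}
Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in $\RR^p$ with $\Eb\zeta\zeta^\top=I$ and $\Eb|\zeta|^4\le\sigma^2\le np$. Put $W=n^{-1/2}\sum_i\zeta_i$. Let $g:\RR^p\to\RR^p$ be a compactly supported $C^3$ map with $g(0)=0$ and $\nabla g(0)=0$. Put $\alpha_k=\sup\|\nabla^kg\|$ and
\[
\gamma^2=\sup_{0\le t\le1}E\Big[\hs{\nabla^2g(tW)}^2+|\tr\nabla^2g(tW)|^2\Big],\qquad \epsilon=\frac\sigma{\sqrt n}(\alpha_2+\sqrt p\,\alpha_3).
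\]
Then $E|g(W)|^2\le C(\gamma+\epsilon)^2$, with an absolute constant $C$.
\end{lemma}

\noindent\textbf{Proof:} Let $W^i=W-\zeta_i/\sqrt n$, and let $\zeta_i'$ be independent copies of the $\zeta_i$. Note that $\Eb|\zeta|^3\le\sqrt p\,\sigma$.

\emph{Step 1: variances.} Let $\phi$ take values in a Euclidean space, with $\|\nabla^2\phi\|\le\alpha$. The Efron--Stein inequality and Taylor's formula give
\[
\Var\phi(W)\le\sum_iE|\phi(W)-\phi(W^i)|^2\le\frac2n\sum_iE|\nabla\phi(W^i)\zeta_i|^2+\frac{\alpha^2\sigma^2}{2n},
\]
where $\Var$ denotes the sum of the variances of the coordinates. By independence,
\[
E|\nabla\phi(W^i)\zeta_i|^2=E|\nabla\phi(W^i)\zeta_i'|^2\le2E|\nabla\phi(W)\zeta_i'|^2+2\alpha^2E|\zeta_i|^4/n .
\]
Hence $\Var\phi(W)\le4E\hs{\nabla\phi(W)}^2+5\alpha^2\sigma^2/n$. We apply this to $\phi=g$ with $\alpha=\alpha_2$. We also apply it to $\phi=\nabla g$, in the Hilbert--Schmidt norm, with $\alpha=\sqrt p\,\alpha_3$. Together these give
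\begin{equation}\label{eq:es}
E|g(W)|^2\le|Eg(W)|^2+4\hs{E\nabla g(W)}^2+16\gamma^2+25\epsilon^2 .
\end{equation}
It remains to bound the two means.

\emph{Step 2: integration by parts.} Let $v$ be a compactly supported $C^2$ vector field. Then $E\ip W{v(W)}=n^{-1/2}\sum_iE\ip{\zeta_i}{v(W)-v(W^i)}$. Expand around $W^i$. In the first order term, replace $\zeta_i$ by $\zeta_i'$ and then $W^i$ by $W$. This gives
\begin{equation}\label{eq:stein}
|E\ip W{v(W)}-E\dv v(W)|\le n^{-3/2}\sum_i\sum_{y\in\{\zeta_i,\zeta_i'\}}E\sup_{x\in[W^i,W]}|\ip y{\nabla^2v(x)[y,\zeta_i]}|.
\end{equation}
Fix $t\in(0,1]$, a unit vector $e$ and a matrix $M$ with $\hs M=1$. We apply \eqref{eq:stein} to
\[
v_0(x)=\nabla g(tx)^\top e,\qquad v_1(x)=M^\top g(tx),\qquad v_2(x)=\nabla g(tx)^\top Mx .
\]
For these three fields, $|\ip y{\nabla^2v(x)[y,z]}|$ is at most, respectively,
\[
t^2\alpha_3|y|^2|z|,\qquad t^2\alpha_2|My||y||z|,\qquad t^2\alpha_3|y|^2|z||Mx|+t\alpha_2\big(|y|^2|Mz|+|My||y||z|\big).
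\]
Take $z=\zeta_i$, and average over $i$ and the randomness. Since $\Eb|M\zeta|^2=1$, the averages of $|My||y||z|$ and $|y|^2|Mz|$ are at most $\sigma$. That of $|y|^2|z|$ is at most $\sqrt p\,\sigma$. Next, $|Mx|\le|MW^i|+|\zeta_i|/\sqrt n$, where $W^i$ is independent of $(y,z)$ and $E|MW^i|\le1$. So the average of $|y|^2|z|\sup_x|Mx|$ is at most $\sqrt p\,\sigma+\sigma^2/\sqrt n\le2\sqrt p\,\sigma$. Computing the divergences, we obtain
\begin{align}
E\ip e{\nabla g(tW)W}&=tE\ip e{\tr\nabla^2g(tW)}+O(\epsilon),\label{eq:v0}\\
E\ip{MW}{g(tW)}&=tE\ip M{\nabla g(tW)}+O(t^2\epsilon),\label{eq:v1}\\
E\ip{MW}{\nabla g(tW)W}&=tE\ip{MW}{\tr\nabla^2g(tW)}+E\ip M{\nabla g(tW)}+O(t\epsilon).\label{eq:v2}
\end{align}

\emph{Step 3: means.} The left side of \eqref{eq:v0} is the derivative in $t$ of $E\ip e{g(tW)}$. Integrating gives $|Eg(W)|\le\gamma+C\epsilon$. Next put $\varphi(t)=t^{-1}E\ip{MW}{g(tW)}$. It tends to zero as $t\downarrow0$, because $|g(x)|\le\alpha_2|x|^2$. When we differentiate and use \eqref{eq:v1} and \eqref{eq:v2}, the terms $E\ip M{\nabla g(tW)}$ cancel, and
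\[
\varphi'(t)=E\ip{MW}{\tr\nabla^2g(tW)}+O(\epsilon).
\]
Since $E|MW|^2=1$, it follows that $|\varphi(1)|\le\gamma+C\epsilon$. Now \eqref{eq:v1} at $t=1$ gives $\hs{E\nabla g(W)}\le\gamma+C\epsilon$, and \eqref{eq:es} completes the proof. $\square$

\medskip
The last lemma gives the lower bounds. Its advantage over an expansion of the density, as in \citet{KatSkew}, is that the polynomial need not be small.

\begin{lemma}\label{lem:anti}
Let $\mu$ have density $\rho$ with respect to $N=N(x_0,I_p)$. Suppose that $\log\rho(x_0+z)=P(z)+Q(z)$ for $z$ in a set $\mathcal A$, where $P$ is a polynomial of degree at most $k$. Let $Z,Z'$ be independent standard Gaussian vectors, and put $\mathsf v^2=\Var P(Z)$. Then
\[
\frac{\min\{1,\mathsf v\}}{4\cdot9^k}\le8\TV(\mu,N)+E\big[|Q(Z)-Q(Z')|\,1\{Z,Z'\in\mathcal A\}\big]+2\Pr(Z\notin\mathcal A).
\]
\end{lemma}

\noindent\textbf{Proof:} The fourth moment bound and the Paley--Zygmund inequality give $\Pr(|P(Z)-P(Z')|\ge\mathsf v)\ge9^{-k}/4$. So the left side is at most $E\min\{1,|P(Z)-P(Z')|\}$. Since $\min\{1,|\log x|\}\le2|x-1|$, we have $E_N\min\{1,|\log\rho|\}\le4\TV(\mu,N)$. The triangle inequality gives the result. $\square$

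\section*{Appendix B: Proofs for Section 2}
\refstepcounter{section}

These results follow from Theorem \ref{thm:main}, whose proof in Appendix C does not use them.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:flat}:} Take $m(h)=h$. Assumptions A and B hold, $H=0$, $\chi=0$, $\Phi=\kappa$ and $b=-\tr T$. The bounds on $\D_n$ and $\hat\D_n$ follow from \eqref{eq:main} and \eqref{eq:crude}.

Let $Y$ and $Y'$ be independent, each with the average of the laws of the $Y_i$. The Cauchy--Schwarz inequality gives $E|\ip yY|^3\le B|y|^3$ and $\|T\|\le B$. Hence $|\tr T|\le Bd$. By Lemma \ref{lem:basic}(iii),
\[
\hs T^2=E\ip Y{Y'}^3\le B\,E|Y'|^3\le B\,(E|Y'|^2)^{1/2}(E|Y'|^4)^{1/2}\le B^2d^{3/2}.\qquad\square
\]

\medskip\noindent\textbf{Proof of Corollary \ref{cor:flat}:} The gradient of $\log\det\nabla^2\kappa$ at zero is $\tr T$. With $\Sigma=\nabla^2\kappa(t)$, its second derivative at $t$ in a unit direction $v$ is
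\[
\tr\big(\Sigma^{-1}\nabla^4\kappa[v,v,\cdot,\cdot]\big)-\tr\big\{(\Sigma^{-1}\nabla^3\kappa[v,\cdot,\cdot])^2\big\}.
\]
By Lemma \ref{lem:basic}(i) this is at most $20B^2d$ in absolute value. So Assumption P holds with $a=\alpha\tr T$ and $\Lambda\le20B^2dr$, and $c_*=(\alpha-1)\tr T/\sqrt n$. By \eqref{eq:skew}, $|c_*|\le\delta\sqrt q$. Thus, for $c=0$ and for $c=c_*$, the remainder in \eqref{eq:flat} is at most $CB^2q^{3/2}/n\to0$. Also $\hs T^2/n\to0$. The three claims follow by setting $\alpha=0$, $1/2$ and $1$. $\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:Q}:} Let $v,v'$ be unit vectors and let $M$ be symmetric. We have $\ip{T[v,\cdot,\cdot]}M=\Cov(\ip vY,\ip{MY}Y)\le B\hs M$. Summing over an orthonormal basis of vectors $v$ gives $\hs T^2\le B^2d$, and taking $M=I$ gives $|\tr T|\le B\sqrt d$. Similarly, with $\Sigma=\nabla^2\kappa(t)$,
\[
\ip{\nabla^4\kappa(t)[v,v',\cdot,\cdot]}M=\Cov_t\big(\ip vV\ip{v'}V,\ip{MV}V\big)-2\ip{\Sigma v}{M\Sigma v'}\le6B^2\hs M .
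\]
So the Hilbert--Schmidt norm and the trace of $\nabla^4\kappa(t)[v,\cdot,\cdot,\cdot]$ both have size at most $6B^2\sqrt d$. Integrating along rays gives $\omega\le12B^2\sqrt d\,r$, and so $\omega/\sqrt n\le C\delta^2$. Now apply \eqref{eq:main}. $\square$

\section*{Appendix C: Proofs for Section 3}
\refstepcounter{section}

We may assume that $\Lambda\le\sqrt n$, since otherwise $\varepsilon_n\ge1$ and the bounds on $\D_n$ and $\hat\D_n$ are trivial. Put $R=K\sqrt q$ and $\W=\{|w|\le R\}$. The log-likelihood ratio is
\[
\ell(w)=\sqrt n\,\ip{\Delta_n}{m(w/\sqrt n)}-n\Phi(w/\sqrt n).
\]

\begin{lemma}\label{lem:event}
There are $C_1$, $K\ge2(C_1+5)$ and $\delta_0$, depending only on $L$, with the following property. If $\delta\le\delta_0$, then $\chi\le CB^2\sqrt q$, and on an event $\Ev$ of probability at least $1-3e^{-q}$:
\begin{itemize}
\item[(i)] $|s|\le C_1\sqrt q$;
\item[(ii)] $\|\nabla^2\ell+I\|\le C\delta\le1/2$ on $\W$;
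\item[(iii)] $\ell<0$ outside $\W$, the posterior is proper, and $\pi_n^*(\W^c)\le e^{-q}$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof:} For $k=2,3$, consider the vectors $\pm B^{1-k}\nabla^km(rx)[v,\dots,v]$ with $|x|\le1$ and $|v|\le1$. They lie in the unit ball. Since $Br\le1/8$, they depend on $(x,v)\in\RR^{2p}$ in a $4$-Lipschitz way. So Lemma \ref{lem:chain} applies to them with an absolute constant $L'$. The case $k=3$ gives the bound on $\chi$.

We also apply Lemma \ref{lem:chain} to the unit ball of the range of $U$ and to the set in Assumption B. We obtain $C_1$, independent of $K$, and an event $\Ev$ on which (i) holds and
\[
\sup_{|h|\le r}\|\ip{\Delta_n}{\nabla^2m(h)}\|\le C_1B\sqrt q,\qquad \ip{\Delta_n}{m(h)}\le C_1\sqrt q\,|m(h)|\quad(|h|>r).
\]
We have $\nabla^2\ell=\ip{\Delta_n}{\nabla^2m}/\sqrt n-\nabla^2\Phi$, and $\|\nabla^2\Phi-I\|\le CBr$ on the ball. Hence (ii) holds, and $Br\le1/8$, once $\delta_0$ is small in terms of $K$.

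Let $|w|>R$ and $u=\sqrt n\,m(w/\sqrt n)$. Then $|u|\ge|w|/L\ge R/L$. By Lemma \ref{lem:basic}(i) and the convexity of $\kappa$,
\[
n\kappa(u/\sqrt n)\ge\tfrac14|u|\min\{|u|,R\}\ge\frac{R|u|}{4L}.
\]
If $K\ge8LC_1$, it follows that $\ell(w)\le-R|u|/(8L)\le-R|w|/(8L^2)$. By Assumption P, $\log\{\pi(w/\sqrt n)/\pi(0)\}\le2L\sqrt q\,|w|$. So, if also $K\ge32L^3$,
\[
\int_{\W^c}e^{\ell(w)}\frac{\pi(w/\sqrt n)}{\pi(0)}\,dw\le\int_{\W^c}e^{-R|w|/(16L^2)}dw\le e^{-R^2/(32L^2)}\int_{\RR^p}e^{-\sqrt p\,|w|}dw\le2^pe^{-K^2q/(32L^2)}.
\]
On the cube $[-1,1]^p\subset\W$, parts (i) and (ii) give $\ell\ge-(C_1+1)q$, and Assumption P gives $\pi(w/\sqrt n)\ge\pi(0)e^{-2q}$. The integral over $\W$ is therefore finite and at least $2^pe^{-(C_1+3)q}$. Taking $K$ large proves (iii). $\square$

\medskip
Define
\[
\R(w)=\nabla\ell(w)+w-s,\qquad \R_2(w)=\frac1{\sqrt n}\Big(\ip{\Delta_n}{H[w,\cdot]}-\frac12S[w,w,\cdot]\Big).
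\]
Let $Z\sim N(0,I_p)$ be independent of the data, and let $E_Z$ be expectation over $Z$ alone. Put $\mathcal A=\{|z|\le4\sqrt q\}$, so that $\Pr(Z\notin\mathcal A)\le e^{-4q}$. For $\lambda\in\{0,1\}$ put $w_\lambda=s+\lambda Z$. If $\Ev$ occurs, $Z\in\mathcal A$ and $|c|\le\sqrt q$, then $w_\lambda$ and $w_\lambda+c$ both have norm at most $R/2$. On $\Ev$, define
\[
\mathsf e_\lambda=\Big(E_Z\big[|\R(w_\lambda+c)-\R_2(w_\lambda)|^2\,1\{Z\in\mathcal A\}\big]\Big)^{1/2},
\]
and put $\mathsf e_\lambda=0$ off $\Ev$.

\begin{lemma}\label{lem:exp}
Let $\delta\le\delta_0$, $|c|\le\sqrt q$ and $\lambda\in\{0,1\}$. Then $E\mathsf e_\lambda\le C\varepsilon_n(c)$. Moreover, $E\R_2(w_1)=b/\sqrt n$, $E\R_2(w_0)=\hat c$, and
\begin{equation}\label{eq:var}
\Var\R_2(w_\lambda)\le C(\varrho^2/n+\delta^4).
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} Write $w_\lambda=n^{-1/2}\sum_i\zeta_i$, where $\zeta_i=U^\top Y_i+\lambda Z_i$ and the $Z_i$ are independent standard Gaussian vectors. Then $\Eb\zeta\zeta^\top=(1+\lambda)I$. By Lemma \ref{lem:basic}(iii), $\Eb|\zeta|^4\le Cp^2B^2$, which is at most $np$ for small $\delta_0$.

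\emph{The remainder.} On $\Ev$, Lemma \ref{lem:event}(ii) gives $|\R(w_\lambda+c)-\R(w_\lambda)|\le C\delta|c|$ for $Z\in\mathcal A$. On $\W$ we have $\R-\R_2=\Xi-g$, where
\[
\Xi(w)=\nabla m\Big(\frac w{\sqrt n}\Big)^{\!\top}\!\Delta_n-s-\frac{\ip{\Delta_n}{H[w,\cdot]}}{\sqrt n},\qquad
g(w)=\sqrt n\,\nabla\Phi\Big(\frac w{\sqrt n}\Big)-w-\frac{S[w,w,\cdot]}{2\sqrt n}.
\]
By Taylor's formula, $E\sup_\W|\Xi|\le R^2\chi/(2n)\le Cq\chi/n$.

The map $g$ is deterministic and vanishes at zero together with its first two derivatives. By Lemma \ref{lem:basic}(ii), $\|\nabla^jg\|\le CB^2R^{3-j}/n$ on $\W$ for $0\le j\le3$. Let $\tilde g$ be the product of $g$ with a smooth radial cutoff that equals one on $\{|w|\le R/2\}$, is supported inside $\W$, and has $j$th derivative at most $CR^{-j}$. Then
\[
\|\nabla^2\tilde g\|\le CB^2\sqrt q/n,\qquad \|\nabla^3\tilde g\|\le CB^2/n .
\]
We apply Lemma \ref{lem:point} to $W=w_\lambda/\sqrt{1+\lambda}$ and the map $x\mapsto\tilde g(\sqrt{1+\lambda}\,x)$. With $\sigma=CpB$ we get $\epsilon\le C\delta^3$. To bound $\gamma$, note that $\nabla^2\tilde g(w)=\{\nabla^3\Phi(w/\sqrt n)-S\}/\sqrt n$ for $|w|\le R/2$. Elsewhere, the Hilbert--Schmidt norm and the trace of $\nabla^2\tilde g$ are at most $p\|\nabla^2\tilde g\|\le C\sqrt q\,\delta^2$. Since $\Pr(|w_\lambda|>R/2)\le4e^{-q}$, we find $\gamma\le C(\omega/\sqrt n+\delta^2)$. Hence
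\[
(E|\tilde g(w_\lambda)|^2)^{1/2}\le C(\omega/\sqrt n+\delta^2).
\]
On $\Ev\cap\{Z\in\mathcal A\}$ we have $g(w_\lambda)=\tilde g(w_\lambda)$. The three estimates together give $E\mathsf e_\lambda\le C\varepsilon_n(c)$.

\emph{The quadratic term.} We have $\sqrt n\,\R_2(w_\lambda)=n^{-1}\sum_{i,j}\Gamma_{ij}$, where
\[
\Gamma_{ij}=\ip{Y_i}{H[\zeta_j,\cdot]}-\tfrac12S[\zeta_i,\zeta_j,\cdot].
\]
The mean is $n^{-1}\sum_iE\Gamma_{ii}=\tau-\frac{1+\lambda}2\tr S$. By \eqref{eq:S} this equals $b$ for $\lambda=1$ and $\sqrt n\,\hat c$ for $\lambda=0$. Off-diagonal terms with different index sets are uncorrelated, so
\[
E\Big|\frac1n\sum_{i\ne j}\Gamma_{ij}\Big|^2\le\frac2{n^2}\sum_{i\ne j}E|\Gamma_{ij}|^2\le C(\hs H^2+\hs S^2)\le C\varrho^2 .
\]
On the diagonal, $|\Gamma_{ii}|\le\hs{\ip{Y_i}H}|\zeta_i|+CB|\zeta_i|^2$. Lemma \ref{lem:basic}(iii) and the Cauchy--Schwarz inequality give
\[
\Var\Big(\frac1n\sum_i\Gamma_{ii}\Big)\le\frac Cn\big(pB^2\hs H^2+p^2B^4\big)\le C(\delta^2\varrho^2+n\delta^4).
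\]
Dividing by $n$ proves \eqref{eq:var}. $\square$

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main}:} Assume $\delta\le\delta_0$. Since $\|T\|\le B$ and $\|H\|\le B$, we have $\varrho\le2Bp$, $|b|\le3Bp$ and $|\hat c|\le\delta\sqrt q$. Lemma \ref{lem:basic}(ii) gives $\omega\le CpB^2r$. With the bound on $\chi$ in Lemma \ref{lem:event}, this proves \eqref{eq:crude}. Write $N=N(s+c,I_p)$.

\emph{Upper bound.} Work on $\Ev$. Let $\bar\pi$ and $\bar N$ be $\pi_n^*$ and $N$ conditioned on $\W$. Conditioning changes each by at most $e^{-q}$ in total variation. Let $\pi^\circ$ be the probability measure on $\W$ with density proportional to $\exp\{\ell(w)+\ip aw/\sqrt n\}$. By Lemma \ref{lem:event}(ii), it satisfies \eqref{eq:lsi} with $\lambda=1/2$. Assumption P then gives $\TV(\bar\pi,\pi^\circ)\le\Lambda/\sqrt n$. Since $N(\W)\ge1/2$, we also get
\[
\TV(\bar N,\pi^\circ)^2\le E_Z\Big[\big|\R(w_1+c)+a/\sqrt n-c\big|^2\,1\{w_1+c\in\W\}\Big].
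\]
On $\W$ we have $|\R|\le R/2$, because $\R(0)=0$. So the event $\{Z\notin\mathcal A\}$ contributes at most $Cqe^{-4q}$. On its complement, write
\[
\R(w_1+c)+a/\sqrt n-c=\{\R(w_1+c)-\R_2(w_1)\}+\{\R_2(w_1)-b/\sqrt n\}+(c_*-c).
\]
Take square roots and expectations, apply Lemma \ref{lem:exp}, and add $\Pr(\Ev^c)$. This gives the upper bound in \eqref{eq:main}.

\emph{Centering at the maximum likelihood estimator.} On $\Ev$, the function $\ell$ is negative outside $\W$ and $\frac12$-strongly concave on $\W$, and $\ell(0)=0$. So $\hat w$ exists, is unique, and satisfies $|\hat w-x|\le2|\nabla\ell(x)|$ for all $x\in\W$. Take $x=s+\hat c$, for which $\nabla\ell(x)=\R(w_0+\hat c)-\hat c$. Lemma \ref{lem:exp} with $\lambda=0$ and $c=\hat c$ gives
\[
E\big[|\hat w-s-\hat c|\,1_\Ev\big]\le C\{\varrho/\sqrt n+\varepsilon_n(\hat c)\}.
\]
Since $\TV(N(x,I),N(y,I))\le|x-y|$, the bound on $\hat\D_n$ follows from that on $\D_n(\hat c)$.

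\emph{Lower bound.} The field $\R_2$ is a gradient. So there is a cubic polynomial $P$, depending on the data, with $\nabla P(z)=\R_2(s+z)+a/\sqrt n-c$. On $\Ev$ and for $z\in\mathcal A$, the log-density of $\pi_n^*$ with respect to $N$ at $s+c+z$ is $P(z)+Q(z)$, where
\[
|\nabla Q(z)|\le|\R(s+z+c)-\R_2(s+z)|+\Lambda/\sqrt n\quad\text{almost everywhere}.
\]
The Poincar\'e inequality in \eqref{eq:lsi}, for the Gaussian conditioned on $\mathcal A$, bounds the middle term in Lemma \ref{lem:anti} by $C(\mathsf e_1+\Lambda/\sqrt n)$. With $\mathsf v^2=\Var_ZP(Z)$, Lemmas \ref{lem:anti} and \ref{lem:exp} therefore give
\begin{equation}\label{eq:low}
E\min\{1,\mathsf v\}\le C\{\D_n(c)+\varepsilon_n(c)\}.
\end{equation}

Let $US$ denote the bilinear map $(x,y)\mapsto U\,S[x,y,\cdot]$. The Hermite expansion of $P$ gives
\[
\mathsf v^2=|E_Z\R_2(w_1)+a/\sqrt n-c|^2+\frac1{2n}\hs{\ip{\Delta_n}{H-US}}^2+\frac1{6n}\hs S^2 .
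\]
The variable $\hs{\ip{\Delta_n}{H-US}}^2$ has mean $\hs{H-US}^2$. By Lemma \ref{lem:basic}(iii) and the Paley--Zygmund inequality, it is at least half its mean with probability at least $1/16$. Also, by \eqref{eq:S},
\[
\varrho\le\hs S+4\hs H\le5\hs S+4\hs{H-US}.
\]
Hence
\begin{equation}\label{eq:low2}
\min\{1,\varrho/\sqrt n\}\le C\,E\min\{1,\mathsf v\}.
\end{equation}
If $\varrho\ge\sqrt n$, then \eqref{eq:low} and \eqref{eq:low2} prove the lower bound. Otherwise, we use $\mathsf v\ge|c-c_*|-|E_Z\R_2(w_1)-b/\sqrt n|$. With \eqref{eq:var} and \eqref{eq:low2}, this gives
\[
\min\{1,|c-c_*|\}\le E\min\{1,\mathsf v\}+C(\varrho/\sqrt n+\delta^2)\le C\,E\min\{1,\mathsf v\}+C\delta^2 .
\]
Adding \eqref{eq:low2} and applying \eqref{eq:low} completes the proof. $\square$

\medskip\noindent\textbf{Proof of Corollary \ref{cor:curved}:} In both cases $\delta\to0$, and $\varepsilon_n(0)\to0$ by \eqref{eq:crude}. Part (ii) is then \eqref{eq:main} with $c=0$. Part (i) follows from (ii), since $\varrho+|b|\le5Bp$. $\square$

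\medskip\noindent\textbf{Proof of Proposition \ref{prop:range}:} The claims about the first model, and the last sentence, are immediate. In the second model, up to an additive constant, the log-density of $\pi_n^*$ with respect to $N(s,I)$ is
\[
P(w)=\frac{\ip sw|w|^2-|w|^4}n-\frac{|w|^6}{2n^2}.
\]
For $w=s+Z$, a direct calculation gives
\[
\ip s{E_Z\nabla P(w)}=-\frac{|s|^2(|s|^2+3p+6)}n-\frac3{n^2}E_Z|w|^4\ip sw .
\]
The last expectation is nonnegative, as one sees by comparing the density of $N(s,I)$ at $w$ and $-w$. So $\Var_ZP\ge|E_Z\nabla P|^2\ge(3p|s|/n)^2$. Since $s\sim N(0,I_p)$, we have $|s|^2\ge p/2$ with probability at least $1/12$. Apply Lemma \ref{lem:anti} with $k=6$, $Q=0$ and $\mathcal A=\RR^p$. $\square$

\section*{Appendix D: Logconcave Families}
\refstepcounter{section}

We use the following result, which is Theorem 1.2 of \citet{Letwin}. The case $M=I$, with some absolute constant, is the thin-shell theorem of \citet{KL}; see also \citet{CK}.

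\begin{lemma}\label{lem:letwin}
If $Y$ is logconcave with mean zero and identity covariance, then $\Var\ip{MY}Y\le8\hs M^2$ for every symmetric matrix $M$.
\end{lemma}

Only Theorem \ref{thm:lc} depends on this lemma. The earlier bound of \citet{Klartag} on the Poincar\'e constant gives it with $C\log(d+1)$ in place of $8$. That would give Theorem \ref{thm:lc} with a logarithmic loss.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:lc}:} Take $L=1$ and $q=d+\log n$. We may assume that $q/n$ is below a small absolute constant, since otherwise the two displayed bounds are trivial. By Borell's lemma there is an absolute $t_0>0$ such that $E\exp(t_0|\ip vY|)\le2$ for all unit $v$. We may assume $2r\le t_0/2$. For $|t|\le2r$ we then have $\theta_0+J^{-1}t\in\Theta$ and, since $\kappa\ge0$,
\[
E_t\ip vY^4\le E\ip vY^4e^{\ip tY}\le(E\ip vY^8)^{1/2}(Ee^{2\ip tY})^{1/2}\le C .
\]
So Assumption M holds with an absolute constant, and $\Sigma=\nabla^2\kappa(t)$ has bounded norm. Exponential tilts of a logconcave law are logconcave. Applying Lemma \ref{lem:letwin} to $\Sigma^{-1/2}V$ gives
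\[
\Var_t\ip{MV}V\le8\hs{\Sigma^{1/2}M\Sigma^{1/2}}^2\le C\hs M^2 .
\]
Thus Assumption Q also holds with an absolute constant. Theorem \ref{thm:Q} gives both displayed bounds, because $(d+\log n)/n\le2\sqrt{d/n}$.

For independent exponential coordinates, $\hs T=|\tr T|=2\sqrt d$. The two-sided bound gives $\D_n(0)\ge C^{-1}\sqrt{d/n}$ when $d\le n/C$ and $n\ge C$. For larger $d$, pass to the marginals of the first $\lfloor n/C\rfloor$ coordinates. The posterior is a product measure, and taking marginals does not increase total variation. $\square$

\section*{Appendix E: Calculations for Section 4}
\refstepcounter{section}

\noindent\textbf{Gaussian regressors.} After subtracting $\ip{z_i}{\eta_0}$ from $y_i$, we may take $\eta_0=0$. Then
\[
Y=\big(yz,\ (zz^\top-I)/\sqrt2\big),\qquad m(h)=(h,\ -hh^\top/\sqrt2),\qquad \Phi(h)=|h|^2/2 .
\]
For small $t$, the vector $(y,z)$ is centered Gaussian under $E_t$, with covariance close to $I$ in operator norm. So $\ip vV$ is a centered Gaussian quadratic form with bounded variance, and $B=O(1)$. We have $|m(h)|\ge|h|$. The directions of $m$ have the form $(v\cos\beta,-vv^\top\sin\beta)$ with $|v|=1$, so Assumption B holds. Finally $H[x,x']=(0,-(xx'^\top+x'x^\top)/\sqrt2)$, and the score $yz$ is symmetric. This gives the stated values.

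\medskip\noindent\textbf{Seemingly unrelated regressions.} The ambient family has $X_i=(z_iy_i^\top,y_iy_i^\top)$. Write $\Omega=I-\sqrt2A$ and $h=(\Pi,A)$. Then $Y_i=(z_iu_i^\top,(u_iu_i^\top-I)/\sqrt2)$ and
\[
m(h)=(\Pi\Omega,A),\qquad \Phi(h)=\tfrac12\tr(\Pi\Omega\Pi^\top)+\tfrac12(\tr\Omega-d_y-\log\det\Omega).
\]
The map $m$ is quadratic with $\|\nabla^2m\|\le C$, so Assumption A holds and $\chi=0$. On $\mathcal H$ it is Lipschitz and satisfies $|m(h)|\ge|h|/C$. Assumption B follows from Remark \ref{rem:cover}.

Under a small tilt $t$, we have $y_i=\Pi_t^\top z_i+u_i$, where $\hs{\Pi_t}\le C$ and $u_i$ is Gaussian with bounded covariance. For a unit vector $v=(v_1,v_2)$,
\[
\ip v{V_i}=z_i^\top(v_1+\sqrt2\,\Pi_tv_2)u_i+(u_i^\top v_2u_i-E_tu_i^\top v_2u_i)/\sqrt2 .
\]
Gaussian moment bounds and Minkowski's inequality give Assumption M with $B=CB_z$.

We have $H[h,h]=(-2\sqrt2\,\Pi A,0)$ and $S[h,h,h]=-3\sqrt2\tr(\Pi A\Pi^\top)+2\sqrt2\tr A^3$. Let $A$ run over an orthonormal basis of the symmetric matrices, and $\Pi$ over one of $\mathcal L$. Then $\sum_AAMA=\frac12(M+I\tr M)$ for symmetric $M$. Put $\Upsilon=\sum_\Pi\Pi^\top\Pi$. Direct summation gives
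\begin{gather*}
\hs H^2=2k(d_y+1),\qquad 0\le\hs S^2-d_y(d_y^2+3d_y+4)\le3k(d_y+1),\\
\tau=(0,-\sqrt2\,\Upsilon),\qquad \tr S=\big(0,\ \sqrt2(d_y+1)I-\sqrt2\,\Upsilon\big).
\end{gather*}
By \eqref{eq:S}, $\varrho^2$ is of order $d_yp$. Also $b=\tau-\tr S$, so $|b|^2=2d_y(d_y+1)^2\le Cd_yp$.

Only the log-determinant contributes to $\omega$. Its contribution to $\nabla^3\Phi(h)$ is the bilinear map
\[
(A,A')\mapsto\sqrt2\,\Omega^{-1}(A\Omega^{-1}A'+A'\Omega^{-1}A)\Omega^{-1},
\]
whose trace is $\sqrt2\{\Omega^{-3}+\Omega^{-2}\tr\Omega^{-1}\}$. For $|h|\le r$ we have $\hs{\Omega^{-1}-I}\le Cr$ and $\hs{\Omega^{-1}}\le C\sqrt{d_y}$. Replace the factors $\Omega^{-1}$ by $I$ one at a time, and use
\[
\sum_{A,A'}\hs{M_1AM_2A'M_3}^2\le\hs{M_1}^2\hs{M_2}^2\hs{M_3}^2 .
\]
This shows that the map changes by at most $Cd_yr$ in Hilbert--Schmidt norm. The formula for the trace gives the same bound for it. Thus $\omega/\sqrt n\le Cq/n$, and \eqref{eq:main} yields \eqref{eq:sur}.

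\medskip\noindent\textbf{Multinomial model.} Identify $\RR^d$ with the orthogonal complement of $\sqrt\mu=(\sqrt{\mu_j})_j$ in $\RR^{d+1}$. Then $Y=e_j/\sqrt{\mu_j}-\sqrt\mu$ with probability $\mu_j$, so $|Y|^2\le C_0d$. When $r\sqrt d$ is small, the tilted probabilities are at most $2\mu_j$. Hence $E_t\ip vV^4\le32C_0d$ and $|E_tY|^2\le2$. Extend a symmetric matrix $M$ to $\RR^{d+1}$ by $M\sqrt\mu=0$. Then
\[
E\ip{MY}Y^2=\sum_jM_{jj}^2/\mu_j\le C_0d\,\hs M^2,
\]
and therefore
\[
\Var_t\ip{MV}V\le2E_t\ip{MY}Y^2+8E_t\ip{ME_tY}Y^2\le(4C_0d+32)\hs M^2 .
\]
Finally, for independent observations in cells $j$ and $j'$, we have $\ip Y{Y'}=1\{j=j'\}/\mu_j-1$. So $\hs T^2=E\ip Y{Y'}^3=\sum_j\mu_j^{-1}-3d-1$, and $\sum_j\mu_j^{-1}\ge(d+1)^2$.

\begin{thebibliography}{99}\small

\bibitem[Belloni and Chernozhukov(2014)]{BC} Belloni, A. and V. Chernozhukov (2014). Posterior inference in curved exponential families under increasing dimensions. \emph{Econometrics Journal} 17, S75--S100. arXiv:0904.3132.

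\bibitem[Bobkov et al.(2020)]{BCG} Bobkov, S. G., G. P. Chistyakov and F. G\"otze (2020). Normal approximation for weighted sums under a second-order correlation condition. \emph{Annals of Probability} 48, 1202--1219.

\bibitem[Bobkov and Ledoux(2000)]{BL} Bobkov, S. G. and M. Ledoux (2000). From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geometric and Functional Analysis} 10, 1028--1052.

\bibitem[Bontemps(2011)]{Bontemps} Bontemps, D. (2011). Bernstein--von Mises theorems for Gaussian regression with increasing number of regressors. \emph{Annals of Statistics} 39, 2557--2584.

\bibitem[Chatterjee(2009)]{Chatterjee} Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probability Theory and Related Fields} 143, 1--40.

\bibitem[Chen and Klartag(2026)]{CK} Chen, Y. and B. Klartag (2026). Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307.

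\bibitem[Efron(1975)]{Efron} Efron, B. (1975). Defining the curvature of a statistical problem (with applications to second order efficiency). \emph{Annals of Statistics} 3, 1189--1242.

\bibitem[Ghosal(2000)]{Ghosal} Ghosal, S. (2000). Asymptotic normality of posterior distributions for exponential families when the number of parameters tends to infinity. \emph{Journal of Multivariate Analysis} 74, 49--68.

\bibitem[Ghosh and Liu(2011)]{GhoshLiu} Ghosh, M. and R. Liu (2011). Moment matching priors. \emph{Sankhy\=a A} 73, 185--201.

\bibitem[Hartigan(1965)]{Hartigan} Hartigan, J. A. (1965). The asymptotically unbiased prior distribution. \emph{Annals of Mathematical Statistics} 36, 1137--1152.

\bibitem[Janson(1997)]{Janson} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem[Kasprzak et al.(2022)]{KGB} Kasprzak, M. J., R. Giordano and T. Broderick (2022). How good is your Laplace approximation of the Bayesian posterior? Finite-sample computable error bounds for a variety of useful divergences. arXiv:2209.14992.

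\bibitem[Katsevich(2023a)]{KatBvM} Katsevich, Anya (2023a). Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.

\bibitem[Katsevich(2023b)]{KatSkew} Katsevich, Anya (2023b). The Laplace approximation accuracy in high dimensions: a refined analysis and new skew adjustment. arXiv:2306.07262.

\bibitem[Katsevich and Katsevich(2026)]{KK} Katsevich, Alexander and Anya Katsevich (2026). High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.

\bibitem[Klartag(2023)]{Klartag} Klartag, B. (2023). Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inveniendi Analytica}, Paper No. 4.

\bibitem[Klartag and Lehec(2025)]{KL} Klartag, B. and J. Lehec (2025). Thin-shell bounds via parallel coupling. Preprint.

\bibitem[Letwin(2026)]{Letwin} Letwin, B. (2026). The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164.

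\bibitem[Mardia(1970)]{Mardia} Mardia, K. V. (1970). Measures of multivariate skewness and kurtosis with applications. \emph{Biometrika} 57, 519--530.

\bibitem[Portnoy(1988)]{Portnoy} Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Annals of Statistics} 16, 356--366.

\bibitem[Spokoiny(2013)]{Spokoiny} Spokoiny, V. (2013). Bernstein--von Mises theorem for growing parameter dimension. arXiv:1302.3430.

\end{thebibliography}

\end{document}
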